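\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\As}{A_{\mathrm S}}
\newcommand{\Ac}{A_{\mathrm C}}
\newcommand{\Ai}{A_{\mathrm I}}
\newcommand{\Ks}{K_{\mathrm S}}
\newcommand{\Kc}{K_{\mathrm C}}
\newcommand{\Ki}{K_{\mathrm I}}
\newcommand{\ds}{d_{\mathrm S}}
\newcommand{\di}{d_{\mathrm I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Leading Constants for Packing and Covering Subspace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gadouleau and Yan determined the asymptotic rates of packing and covering
subspace codes in the subspace and injection metrics, and asked whether their
covering bounds are tight up to a scalar. We determine both covering numbers up
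to an absolute constant for all parameters, by explicit constructions, and then
study the leading constants. For packing in both metrics and for covering in
the subspace metric, we obtain the optimal cardinality up to a factor $1+o(1)$,
with an error that is exponentially small when the distance or radius is
proportional to the length. In particular, for large distances,
constant-dimension codes lose either nothing or a factor of two,
asymptotically, according to a parity condition. For covering in the injection
metric we prove that a leading constant exists and locate it within a factor of
$2.25$; its exact value is left open. The main tool is a construction of
$q$-covering designs. It shows that the iterated Sch\"onheim bound on the number
of $k$-subspaces needed to cover the $t$-subspaces of $\gf(q)^n$ is
asymptotically tight whenever $q^{n-t}\to\infty$, with no restriction on $k$.
\end{abstract}

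\section{Introduction}\label{sec:intro}

A network that forwards random linear combinations of packets preserves only
their span, so the natural codewords for error control are subspaces of
$\gf(q)^n$ \cite{KK}. Their distance is measured by the subspace metric
\cite{KK} or the injection metric \cite{SK}. A code whose codewords all have
the same dimension is a constant-dimension code (CDC). Each metric gives a
packing problem and a covering problem, and Gadouleau and Yan \cite{GY} found
the asymptotic rates for all four. They also showed that optimal CDCs of
dimension $\lfloor n/2\rfloor$ are optimal packing codes up to a scalar.

Later work on subspace codes has mostly concerned packing. It includes the
punctured codes of \cite{ES}, the bounds and exact values of \cite{HKK}, the
asymptotic bounds for CDCs of \cite{HK}, and the semidefinite programming
bounds of \cite{HI}. Covering has mostly been studied for $q$-covering designs,
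in which $k$-subspaces must cover all $t$-subspaces \cite{EV}. Blackburn and
Etzion \cite{BE} determined their optimal size asymptotically when $k$ and $t$
are fixed, and exactly for large $n$ when $n-k$ and $t$ are fixed. Results for
other special families are given in \cite{BU,EM,KNS}.

Three problems remain. First, the upper and lower bounds on covering codes in
\cite{GY} differ by a factor that grows with $n$. That paper asks whether they
are tight up to a scalar, and asks for good explicit constructions. Second, the
true factor lost by packing with CDCs is not determined there. Third,
\cite{BE} raises the question of covering designs for which $k$ and $n-k$ both
grow. This is exactly the range needed for covering the projective space.

Our contributions are as follows. Let $m=\lfloor n/2\rfloor$, and let
$\gamma_n$ be $1$ for even $n$ and $2$ for odd $n$. We first prove that the
iterated Sch\"onheim bound for covering designs is asymptotically tight whenever
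$q^{n-t}\to\infty$ (Proposition~\ref{prop:schonheim}). For the minimum size of
a code with subspace covering radius $\rho$ we obtain
\[
 \Ks(q,n,\rho)=\bigl(\gamma_n+O(q^{-\rho-1}+q^{-(m-\rho)})\bigr)\,
 q^{(n-m)(m-\rho)}
\]
with an absolute implied constant (Proposition~\ref{prop:Ks}). For packing we
obtain formulas of the same precision (Propositions~\ref{prop:As}
and~\ref{prop:Ai}). For covering in the injection metric, an explicit code is
optimal up to a factor $1+O(1/q)$ for all parameters
(Proposition~\ref{prop:interval}). Moreover, for fixed $q$,
\[
 \Ki(q,n,\rho)\sim\kappa_q\sum_{a=0}^{n-2\rho}q^{a(n-2\rho-a)}
 \qquad\text{as }\min\{\rho,n-2\rho\}\to\infty,
\]
where $\kappa_q$ depends only on $q$ (Proposition~\ref{prop:Ki}). We bound
$\kappa_q$ but do not determine it.

To the best of our knowledge, these covering results are new. For packing, the
lower bounds are known \cite{KK,ES}, and most cases of the upper bounds follow
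by adding known bounds over the dimensions, as in \cite{GY,HKK}. The new case is
odd length and even subspace distance, where this sum is too large by a factor
of two. The sources of the ideas we borrow are indicated where they are used.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:covers} studies how
one Grassmannian covers another. Sections~\ref{sec:subspace}
and~\ref{sec:injection} treat the subspace and injection metrics, respectively,
and Section~\ref{sec:conclusion} collects the results and the open problems.

\section{Preliminaries}\label{sec:prelim}

Let $E_r(q,n)$ be the set of $r$-dimensional subspaces ($r$-subspaces) of
$\gf(q)^n$, and let $E(q,n)=\bigcup_r E_r(q,n)$. Put
$K_q=\prod_{i\ge1}(1-q^{-i})$, so that $K_q>1/4$ and $K_q=1-O(1/q)$. The
Gaussian binomial $\gb nr=|E_r(q,n)|$ satisfies
\begin{equation}\label{eq:gauss}
 q^{r(n-r)}\le\gb nr\le K_q^{-1}q^{r(n-r)},
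\end{equation}
and for fixed $q$ the upper bound is asymptotically attained as
$\min\{r,n-r\}\to\infty$. Outside Lemma~\ref{lem:random}, all constants implied
by $O(\cdot)$ are absolute.

The two metrics are
\[
 \ds(U,W)=\dim(U+W)-\dim(U\cap W),\qquad
 \di(U,W)=\max\{\dim U,\dim W\}-\dim(U\cap W).
\]
Both are preserved by $U\mapsto U^\perp$. We have $\di\ge\ds/2$, with equality
for subspaces of equal dimension. As in \cite{GY}, $\As(q,n,d)$ and
$\Ai(q,n,d)$ are the largest sizes of codes in $E(q,n)$ with minimum distance
at least $d$. Likewise, $\Ks(q,n,\rho)$ and $\Ki(q,n,\rho)$ are the smallest
sizes of codes with covering radius at most $\rho$. The corresponding numbers
within $E_r(q,n)$, for the injection metric, are $\Ac(q,n,r,\delta)$ and
$\Kc(q,n,r,\rho)$. The covering numbers of $E(q,n)$ are known exactly for
$\rho\ge m$ \cite{GY}, so we assume $0<\rho<m$.

For $1\le\delta\le r\le m$, the codes of \cite{KK} and the packing bound
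\cite{XF} give
\begin{equation}\label{eq:Ac}
 q^{(n-r)(r-\delta+1)}\le\Ac(q,n,r,\delta)
 \le\gb n{r-\delta+1}\Big/\gb r{r-\delta+1}
 \le\bigl(1+O(q^{-\delta})\bigr)q^{(n-r)(r-\delta+1)} .
\end{equation}
We write $M_\delta=q^{(n-m)(m-\delta+1)}$.

Let $C_q(n,k,t)$ be the smallest number of $k$-subspaces of $\gf(q)^n$ such
that every $t$-subspace lies in one of them. For $t\le k<n$, the iterated
Sch\"onheim bound \cite{EV} is
\[
 C_q(n,k,t)\ge L_q(n,k,t):=
 \left\lceil\frac{q^n-1}{q^k-1}\left\lceil\frac{q^{n-1}-1}{q^{k-1}-1}\cdots
 \left\lceil\frac{q^{n-t+1}-1}{q^{k-t+1}-1}\right\rceil\cdots
 \right\rceil\right\rceil .
\]
Each fraction exceeds $Q=q^{n-k}$, so each step turns an integer $x\ge1$ into
one that is at least $Qx+1$. Hence
\begin{equation}\label{eq:L}
 L_q(n,k,t)\ge\frac{Q^{t+1}-1}{Q-1}\qquad\text{and}\qquad
 L_q(n,k,t)\ge\gb nt\Big/\gb kt\ge Q^t .
\end{equation}
We use the following result \cite[Theorem~2]{BE}: for fixed $q$, $k$ and $t$,
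\begin{equation}\label{eq:BE}
 C_q(n,k,t)\sim\gb nt\Big/\gb kt\qquad(n\to\infty).
\end{equation}

\section{Covering one Grassmannian by another}\label{sec:covers}

\subsection{Basic properties}

One family of covering numbers will serve for both metrics. Let $a,b,u,w$ be
nonnegative integers, and let $V$ have dimension $a+b+u+w$. We say that an
$(a+u)$-subspace $U$ \emph{covers} an $(a+w)$-subspace $W$ if
$\dim(U\cap W)\ge a$, or equivalently if $U+W$ has codimension at least $b$. An
\emph{$(a,b;u,w)$-cover} is a family of $(a+u)$-subspaces that covers every
$(a+w)$-subspace, and $N(a,b;u,w)$ is the smallest size of one. Thus
\[
 C_q(n,k,t)=N(t,n-k;k-t,0),\qquad
 \Kc(q,n,r,\rho)=N(r-\rho,n-r-\rho;\rho,\rho).
\]
When $u=0$, a cover is a $q$-Tur\'an design: every $(a+w)$-subspace contains
one of its members. For designs, parts (i) and (ii) of the next lemma are known
\cite{EV}.

\begin{lemma}\label{lem:basic}
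(i) $N(a,b;u,w)=N(b,a;w,u)$.

(ii) $N(a,b;u,w)$ is nonincreasing in $u$ and in $w$. In particular,
$N(a,b;u,w)\le\gb{a+b}a\le4q^{ab}$.

(iii) The fraction of $(a+w)$-subspaces covered by a single $U$ is at most
$K_q^{-2}q^{-ab}$. For fixed $q$, it is at most $(K_q^{-1}+o(1))q^{-ab}$ as
$\min\{a,b,u,w\}\to\infty$.
\end{lemma}

\begin{IEEEproof}
Part (i) follows by taking orthogonal complements. An $(a,b;u,w)$-cover of a
hyperplane $H$ is an $(a,b;u,w+1)$-cover of the whole space, because every
$(a+w+1)$-subspace contains an $(a+w)$-subspace of $H$. Together with (i) and
$N(a,b;0,0)=\gb{a+b}a$, this gives (ii). A union bound over the $a$-subspaces
of $U$ bounds the fraction in (iii) by
$\gb{a+u}a\gb{a+w}a\big/\gb{a+b+u+w}a$. Now apply (\ref{eq:gauss}).
\end{IEEEproof}

The next lemma covers the subspaces that are in special position.

\begin{lemma}\label{lem:special}
Let $W$ range over the $(a+w)$-subspaces of $V$.

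(i) Let $Z$ have dimension $z\le a+u$. Those $W$ with $\dim(W\cap Z)\ge z-u$
can be covered by $N(a+u-z,b;0,w)$ subspaces.

(ii) Let $a,b\ge1$, let $A$ have dimension $x$, and let $B$ have codimension
$y$. Those $W$ with $W\cap A\ne0$ can be covered by $O(q^{ab-b+x})$ subspaces,
and those with $W+B\ne V$ by $O(q^{ab-a+y})$ subspaces.
\end{lemma}

\begin{IEEEproof}
In (i) we have $\dim(W+Z)\le a+u+w$, so $W+Z$ lies in a subspace $W'$ of
dimension exactly $a+u+w$. An $(a+u-z,b;0,w)$-cover of $V/Z$ has a member
$U/Z\subseteq W'/Z$. Then $\dim U=a+u$ and $U+W\subseteq W'$, so $U$ covers
$W$.

For (ii), take an optimal $(a-1,b;u,w)$-cover of $V/X$ for each of the fewer
than $q^x$ one-dimensional subspaces $X\subseteq A$. The preimages of their
members cover every $W$ that meets $A$ nontrivially, and there are at most
$4q^{x+(a-1)b}$ of them. The statement about $B$ is dual.
\end{IEEEproof}

\subsection{Covering designs}

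Beutelspacher and Ueberberg \cite{BU} attain the first bound in (\ref{eq:L})
with geometric spreads. In our notation this requires $w\ge(a-1)b$. We replace
the spread by the supports of the vectors in a random subspace over an
extension field, and so remove the restriction at a small cost.

\begin{proposition}\label{prop:turan}
\textit{(Near-optimal $q$-Tur\'an designs).}
For all $q$, $a\ge1$, $b\ge0$ and $w\ge0$, put
$\sigma=(q^{a(b+1)}-1)/(q^a-1)$. Then
\[
 \sigma\le N(a,b;0,w)\le(1+19q^{-w-1})\,\sigma .
\]
In particular,
\begin{equation}\label{eq:turan}
 N(a,b;0,w)\le\bigl(1+O(q^{-a}+q^{-w-1})\bigr)q^{ab}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Let $n=a+b+w$. Since $N(a,b;0,w)=C_q(n,b+w,b)$, the lower bound is
(\ref{eq:L}).

Let $F=\gf(q^a)$, with basis $\beta_1,\dots,\beta_a$ over $\gf(q)$. Every
$v\in F^n$ is uniquely $\sum_j\beta_jv_j$ with $v_j\in V=\gf(q)^n$. Let
$S(v)\subseteq V$ be the span of $v_1,\dots,v_a$. For a subspace
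$W\subseteq V$, the $F$-span $W_F$ of $W$ has $F$-dimension $\dim W$, and
$v\in W_F$ if and only if $S(v)\subseteq W$. In particular, $S(v)$ depends only
on the line $Fv$.

Let $P$ be an $F$-subspace of $F^n$ of dimension $b+1$. It contains exactly
$\sigma$ lines $Fv$. If $\dim W=a+w=n-b$, then $W_F\cap P\ne0$, so $W$ contains
$S(v)$ for one of these lines. If $\dim S(v)=a-i$, then by
Lemmas~\ref{lem:special}(i) and~\ref{lem:basic}(ii), all $W\supseteq S(v)$ can
be covered by $\gb{b+i}i$ subspaces. This number is $1$ for $i=0$, and it is at
most $4q^{ib}$ in general.

Now choose $P$ uniformly at random. All lines of $F^n$ are equally likely to lie
in $P$. The expected size of the resulting cover is therefore at most
$\sigma\sum_{i}\pi_i\gb{b+i}i$, where $\pi_i$ is the fraction of nonzero
$a\times n$ matrices over $\gf(q)$ that have rank $a-i$. A union bound over the
possible left kernels gives
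\[
 \pi_i\le\gb ai q^{-in}\le4q^{-i(b+w+i)} .
\]
So the expected size is at most
$\sigma\bigl(1+16\sum_{i\ge1}q^{-i(w+i)}\bigr)\le\sigma(1+19q^{-w-1})$.
\end{IEEEproof}

This settles covering designs with $q^{k-t}$ large. For the remaining case we
pull the designs of (\ref{eq:BE}) back from a quotient space. Pulling back
blocking sets is an idea from \cite{EM}, developed further in \cite{KNS}. Here
the quotient is chosen so that the pull-back loses almost nothing.

\begin{proposition}\label{prop:schonheim}
\textit{(Tightness of the Sch\"onheim and covering bounds).}
For each $\epsilon>0$ there is a number $T$ such that, for all $q$ and
$0<t<k<n$,

(i) $C_q(n,k,t)\le(1+\epsilon)L_q(n,k,t)$ whenever $q^{n-t}\ge T$;

(ii) $C_q(n,k,t)\le(1+\epsilon)\gb nt\big/\gb kt$ whenever $q^{n-k}\ge T$.
\end{proposition}

\begin{IEEEproof}
Put $a=n-k$, $b=t$ and $w=k-t$, so that $C_q(n,k,t)=N(a,b;0,w)$. Suppose that
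there is a sequence of counterexamples to (i) with $q^{a+w}\to\infty$, or to
(ii) with $q^a\to\infty$. By Proposition~\ref{prop:turan} and (\ref{eq:L}),
$q^{w}$ is bounded along it. After passing to a subsequence, $q$ and $w$ are
constant and $a\to\infty$. Let
\[
 R(a,b)=\gb nt\Big/\gb kt=\prod_{i=1}^b\frac{q^{a+w+i}-1}{q^{w+i}-1}.
\]
By (\ref{eq:L}), in both cases $N(a,b;0,w)>(1+\epsilon)R(a,b)$ along the
sequence. By (\ref{eq:BE}), this forces $b\to\infty$.

Fix $b_0\ge1$, and let $A\subseteq V$ have dimension $x=b-b_0$. Take an optimal
$(a,b_0;0,w)$-cover of $V/A$. Each of its members is the image of $q^{ax}$
subspaces of dimension $a$ that meet $A$ trivially. Together, these subspaces
cover every $W$ with $W\cap A=0$. Lemma~\ref{lem:special}(ii) and (\ref{eq:BE})
now give
\[
 N(a,b;0,w)\le(1+o(1))\,q^{ax}R(a,b_0)+O(q^{ab-b_0}).
\]
Every factor of $R(a,b)$ exceeds $q^a$, so the right-hand side is at most
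$(1+o(1)+O(q^{-b_0}))R(a,b)$. This is a contradiction when $b_0$ is large.
\end{IEEEproof}

Part (ii) answers the covering question of \cite{BE}: the covering bound is
asymptotically tight as soon as $n-k$ grows, however $k$ and $t$ behave. In the
dual form, consider the smallest density of a family of $r$-subspaces such that
every $(r+w)$-subspace contains a member. This density is
$(1+o(1))/\gb{r+w}r$ as $r\to\infty$, uniformly in $q$, $n$ and $w$.

\subsection{Covers with $u$ and $w$ both large}

In this subsection $q$ is fixed, and limits of $N(a,b;u,w)q^{-ab}$ are taken as
$\min\{a,b,u,w\}\to\infty$. We show that one good family, even one that leaves
a few subspaces uncovered, yields good covers for all sufficiently large
parameters.

\begin{lemma}\label{lem:amplify}
Let $s=\min\{a_0,b_0,u_0,w_0\}\ge1$. In a space of dimension
$a_0+b_0+u_0+w_0$, let $\cC$ be a family of $(a_0+u_0)$-subspaces that covers
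all but a fraction $\epsilon$ of the $(a_0+w_0)$-subspaces. Then
\[
 \limsup\frac{N(a,b;u,w)}{q^{ab}}
 \le\bigl(1+O(q^{-s})\bigr)\frac{|\cC|}{q^{a_0b_0}}+O(\epsilon+q^{-s}).
\]
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:basic}(ii) we may take $u=u_0$ and $w=w_0$. Write $a=a_0+y$
and $b=b_0+x$, where $x\ge u$ and $y\ge w$. Choose $A\subseteq B\subseteq V$
with $\dim A=x$ and $\operatorname{codim}B=y$, and place $\cC$ in $B/A$. For
any subspace $X$, write $\overline X=((X\cap B)+A)/A$. We divide the
$(a+w)$-subspaces $W$ into three classes.

The first class consists of those with $W\cap A\ne0$ or $W+B\ne V$. By
Lemma~\ref{lem:special}(ii), it can be covered by $O(q^{ab-s})$ subspaces. For
every other $W$, we have $\dim\overline W=a_0+w$.

The second class consists of the remaining $W$ for which $\overline W$ is
covered by some $Y/A\in\cC$. In that case $\dim(W\cap Y)\ge a_0$. In each such
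$Y$, whose dimension is $a_0+x+u$, choose an optimal $(a_0,x;u,0)$-cover. One
of its members $Z$ then satisfies $\dim(W\cap Z)\ge a_0=\dim Z-u$. By
Lemma~\ref{lem:special}(i), Lemma~\ref{lem:basic}(i) and (\ref{eq:turan}), the
class can be covered by
\[
 |\cC|\,N(x,a_0;0,u)\,N(y,b;0,w)\le\bigl(1+O(q^{-s})\bigr)|\cC|\,q^{a_0x+yb}
\]
subspaces. Note that $a_0x+yb=ab-a_0b_0$.

For $W$ in the third class, $\overline W$ lies in the set $\mathcal E$ of
subspaces missed by $\cC$. Fix $A'\subseteq A$ of dimension $u$ and
$B'\supseteq B$ of codimension $w$, and put $U=(W\cap B')+A'$. Since $W+B'=V$
and $W\cap A'=0$, the subspace $U$ has dimension $a+u$ and covers $W$. Also
$U\cap B=(W\cap B)+A'$, so $\overline U=\overline W\in\mathcal E$. There are
$\gb{a+b}a$ subspaces $U$ of dimension $a+u$ between $A'$ and $B'$. The
stabilizer of the flag $A'\subseteq A\subseteq B\subseteq B'$ permutes them and
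induces the full general linear group on $B/A$. Hence every $(a_0+w)$-subspace
of $B/A$ equals $\overline U$ for the same number of them. So at most
$\epsilon\gb{a+b}a\le4\epsilon q^{ab}$ of them have $\overline U\in\mathcal E$,
and these cover the third class.
\end{IEEEproof}

\begin{proposition}\label{prop:kappa}
\textit{(The limiting covering constant).}
The limit $\kappa_q=\lim N(a,b;u,w)q^{-ab}$ exists, and
\begin{equation}\label{eq:kappa}
 K_q\le\kappa_q\le K_q(1-\ln K_q)<1 .
\end{equation}
Moreover, as $\min\{a,b,u,w\}\to\infty$, any family of $(a+u)$-subspaces that
covers all but a fraction $o(1)$ of the $(a+w)$-subspaces has at least
$(\kappa_q-o(1))q^{ab}$ members.
\end{proposition}

\begin{IEEEproof}
Apply Lemma~\ref{lem:amplify} with $\epsilon=0$ along a sequence of optimal
covers that attains the limit inferior, which is finite by
Lemma~\ref{lem:basic}(ii). This shows that the limit exists. Applying the same
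lemma with $\epsilon\to0$ gives the last assertion. The lower bound in
(\ref{eq:kappa}) follows from Lemma~\ref{lem:basic}(iii). The upper bound is
proved in the Appendix.
\end{IEEEproof}

\section{Packing and covering with the subspace metric}\label{sec:subspace}

\subsection{Packing properties}

Throughout this subsection, $1\le\delta\le m$ and $t=m-\delta+1$. We begin by
showing that only the middle dimensions contribute to the leading term.

\begin{lemma}\label{lem:outer}
A code with minimum injection distance at least $\delta$ has
$O(q^{-\delta}M_\delta)$ codewords of dimension other than $m$ and $n-m$. It
has at most $(\gamma_n+O(q^{-\delta}))M_\delta$ codewords in all. The same
holds for a code with minimum subspace distance at least $2\delta-1$.
\end{lemma}

\begin{IEEEproof}
At most one codeword has dimension less than $\delta$, and
$1\le q^{-\delta}M_\delta$. Let $j\ge1$ and $m-j\ge\delta$. Since
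$n-m-t\ge\delta-1$, (\ref{eq:Ac}) bounds the number of codewords of dimension
$m-j$ by
\[
 O\bigl(q^{(n-m+j)(t-j)}\bigr)=O\bigl(M_\delta\,q^{-j(\delta-1+j)}\bigr).
\]
Summing over $j$ and dualizing proves the first claim. The second follows by
applying (\ref{eq:Ac}) to the $\gamma_n$ middle dimensions. The last claim
follows from $\di\ge\ds/2$.
\end{IEEEproof}

For odd $n$, both middle dimensions can be used when the distance is odd. The
construction is the puncturing of Etzion and Silberstein \cite{ES}, which we
include for completeness.

\begin{lemma}\label{lem:puncture}
If $n=2m+1$, then $\As(q,n,2\delta-1)\ge2M_\delta$.
\end{lemma}

\begin{IEEEproof}
Let $F=\gf(q^{m+1})$, and consider the graphs in $F\times F$ of the maps
$f(x)=\sum_{i=0}^tf_ix^{q^i}$ with $f_i\in F$. These $q^{m+1}M_\delta$
subspaces have dimension $m+1$ over $\gf(q)$, and any two meet in dimension at
most $t$. Let $H=\{(x,y):\mathrm{Tr}\,y=0\}$, which has dimension $n$, and fix
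$y_0$ with $\mathrm{Tr}\,y_0\ne0$. The linear maps
$f\mapsto\mathrm{Tr}\circ f$ and $f\mapsto f(1)$ both have rank $m+1$. So
exactly $M_\delta$ graphs lie in $H$, and exactly $M_\delta$ others contain
$(1,y_0)$. Take the former, together with the intersections of the latter with
$H$. Two codewords of the same kind are at distance at least $2\delta$. Two of
different kinds are at distance at least $2m+1-2t=2\delta-1$.
\end{IEEEproof}

When the distance is even, the two middle dimensions together obey the packing
bound for one of them. For $n=7$ and $\delta=2$, Heinlein and Ihringer
\cite{HI} obtained a bound with this main term by semidefinite programming. The
following spectral argument applies to all parameters.

\begin{lemma}\label{lem:middle}
Let $n=2m+1$ and $J=\gb nt\big/\gb mt$. Suppose that a code with minimum
subspace distance at least $2\delta$ has $\alpha J$ codewords of dimension $m$
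and $\beta J$ codewords of dimension $m+1$. Then
\[
 q\alpha\beta\le(1-\alpha)(1-\beta),\qquad\text{and hence}\qquad
 \alpha+\beta\le1 .
\]
\end{lemma}

\begin{IEEEproof}
We have $\alpha,\beta\le1$ by (\ref{eq:Ac}), and we may assume $\beta>0$. Give
each Grassmannian the uniform probability measure, and let $\|\cdot\|$ be the
$L^2$ norm. For $r\in\{m,m+1\}$ and $g:E_r(q,n)\to\mathbb R$, let $D_rg(X)$ be
the average of $g$ over the $r$-subspaces that contain $X\in E_t(q,n)$. Let
$g_0,\dots,g_m$ be the projections of $g$ on the eigenspaces of the Grassmann
graph, in decreasing order of eigenvalue, so that $g_0$ is constant. If $I$ is
the inclusion matrix of $t$-subspaces against $r$-subspaces, then
$I^{\mathsf T}I$ acts on the $i$th eigenspace as
$q^{i(r-t)}\gb{r-i}{t-i}\gb{n-t-i}{r-t}$ for $i\le t$, and as $0$ for $i>t$
\cite{Del,FW}. Dividing by the value at $i=0$ gives
\[
 \|D_rg\|^2=\sum_{i=0}^t\lambda_i(r)\|g_i\|^2,\qquad
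 \lambda_i(r)=q^{i(r-t)}\frac{\gb ti\gb{n-r}i}{\gb ri\gb{n-t}i}.
\]
Thus $\lambda_0(r)=1$, and
\begin{equation}\label{eq:ratio}
 \frac{\lambda_i(m+1)}{\lambda_i(m)}
 =q^i\left(\gb mi\Big/\gb{m+1}i\right)^2\le q^{-i}.
\end{equation}

Let $g$ be the indicator function of the codewords of dimension $m+1$, scaled
to have mean $1$. Define $g'(U)=g(U^\perp)$ on $E_m(q,n)$. Orthogonal
complementation is an isomorphism of Grassmann graphs, so $\|g'_i\|=\|g_i\|$
for all $i$. No $t$-subspace lies in two members of the support of $g'$. Hence
$D_mg'$ is constant on a set of measure $\beta$ and zero elsewhere. Its mean is
$1$, so $\|D_mg'\|^2=1/\beta$. By (\ref{eq:ratio}),
\[
 \|D_{m+1}g\|^2\le1+\frac1q\left(\frac1\beta-1\right).
\]

The $t$-subspaces of the codewords of dimension $m$ form a set of measure
$\alpha$. The function $D_{m+1}g$ vanishes on this set, since otherwise two
codewords would be at distance at most $2m+1-2t=2\delta-1$. Its mean is $1$, so
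the Cauchy--Schwarz inequality gives $1\le(1-\alpha)\|D_{m+1}g\|^2$. Combining
the two estimates proves the first inequality. It implies
$\alpha\beta\le(1-\alpha)(1-\beta)$, which is the second.
\end{IEEEproof}

\begin{proposition}\label{prop:As}
\textit{(Leading constant for packing in the subspace metric).}
Let $1\le d\le2m$ and $\delta=\lceil d/2\rceil$. Put $\gamma=2$ if $n$ and $d$
are both odd, and $\gamma=1$ otherwise. Then
\[
 \gamma M_\delta\le\As(q,n,d)\le\bigl(\gamma+O(q^{-\delta})\bigr)M_\delta .
\]
\end{proposition}

\begin{IEEEproof}
The lower bound follows from (\ref{eq:Ac}) and Lemma~\ref{lem:puncture}. The
upper bound is Lemma~\ref{lem:outer}, unless $n$ is odd and $d$ is even. In that
case Lemma~\ref{lem:middle} and (\ref{eq:Ac}) allow at most
$(1+O(q^{-\delta}))M_\delta$ codewords in the two middle dimensions together,
and Lemma~\ref{lem:outer} bounds the rest.
\end{IEEEproof}

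By (\ref{eq:Ac}), the ratio $\As(q,n,d)/\Ac(q,n,m,\delta)$ is therefore
$\gamma+O(q^{-\delta})$. This sharpens the comparison up to a scalar in
\cite{GY}. As $q^d\to\infty$, the CDCs of \cite{KK} are asymptotically optimal
among all subspace codes, unless $n$ and $d$ are both odd. In that case they
lose a factor tending to two.

\subsection{Covering properties}

We cover each Grassmannian of dimension at most $m$ by a $q$-Tur\'an design,
and the others by duality. Proposition~\ref{prop:turan} makes this efficient
enough to meet the lower bound that comes from packing.

\begin{proposition}\label{prop:Ks}
\textit{(Leading constant for covering in the subspace metric).}
For all $q$, $n$ and $0<\rho<m$,
\[
 \gamma_nq^{(n-m)(m-\rho)}\le\As(q,n,2\rho+1)\le\Ks(q,n,\rho)
 \le\bigl(\gamma_n+O(q^{-\rho-1}+q^{-(m-\rho)})\bigr)q^{(n-m)(m-\rho)} .
\]
\end{proposition}

\begin{IEEEproof}
Put $a=m-\rho$ and $M=M_{\rho+1}=q^{(n-m)a}$. The first inequality is
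Proposition~\ref{prop:As}. The second holds because a ball of radius $\rho$
contains at most one word of a code with minimum distance $2\rho+1$.

The zero subspace is within distance $\rho$ of every subspace of dimension at
most $\rho$, and $1\le q^{-a}M$. For $0\le j<a$, every $(m-j)$-subspace
contains a member of any $(a-j,n-m+j;0,\rho)$-cover, and is at distance $\rho$
from that member. For $j=0$, (\ref{eq:turan}) provides such a cover of size at
most $(1+O(q^{-a}+q^{-\rho-1}))M$. For $j\ge1$, Lemma~\ref{lem:basic}(ii)
provides one of size at most
\[
 4q^{(a-j)(n-m+j)}\le4Mq^{-j(\rho+j)},
\]
and these sizes sum to $O(q^{-\rho-1}M)$. Orthogonal complements of these
codewords handle the dimensions greater than $m$. The cover with $j=0$ is
needed once if $n$ is even and twice if $n$ is odd.
\end{IEEEproof}

Thus the covering number for radius $\rho$ and the packing number for distance
$2\rho+1$ are asymptotically equal whenever $q^{\min\{\rho,m-\rho\}}\to\infty$.

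If only the order of magnitude is required, Lemma~\ref{lem:basic}(ii) can be
used for $j=0$ as well, and the code becomes explicit. Fix a subspace $H$ of
codimension $\rho$, and take all subspaces of $H$ of dimension at most
$m-\rho$, together with their orthogonal complements. This code has covering
radius at most $\rho$ and size $O(\Ks(q,n,\rho))$, so it supplies the
construction asked for in \cite{GY}.

\section{Packing and covering with the injection metric}\label{sec:injection}

\subsection{Packing properties}

Here the parity of the distance plays no role.

\begin{proposition}\label{prop:Ai}
\textit{(Leading constant for packing in the injection metric).}
For $1\le\delta\le m$,
\[
 \gamma_nM_\delta\le\Ai(q,n,\delta)
 \le\bigl(\gamma_n+O(q^{-\delta})\bigr)M_\delta .
\]
\end{proposition}

\begin{IEEEproof}
The lower bound follows from $\Ai(q,n,\delta)\ge\As(q,n,2\delta-1)$ and
Proposition~\ref{prop:As}. The upper bound is Lemma~\ref{lem:outer}.
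\end{IEEEproof}

\subsection{Covering properties}

Let $0<\rho<m$ and $h=n-2\rho\ge2$. Consider the Grassmannian of dimension
$r=\rho+a$, where $0<a<h$, and put $b=h-a$. For $0\le i\le\rho$, a subspace of
dimension $r+i$ is within injection distance $\rho$ of $W\in E_r(q,n)$ exactly
when it covers $W$ with parameters $(a+i,b;\rho,\rho-i)$. For dimension $r-i$
the parameters are $(a,b+i;\rho-i,\rho)$. For $i>\rho$ the distance always
exceeds $\rho$. By Lemma~\ref{lem:basic}(iii), the fraction of $E_r(q,n)$ that
lies within distance $\rho$ of a subspace of dimension $r\pm i$ is at most
\begin{equation}\label{eq:ball}
 K_q^{-2}q^{-ab-i\min\{a,b\}} .
\end{equation}

We first give an explicit code that is optimal up to a scalar.

\begin{proposition}\label{prop:interval}
\textit{(Interval codes).}
Let $A\subseteq B\subseteq\gf(q)^n$, where $A$ has dimension $\rho$ and $B$ has
codimension $\rho$. The code $\{U:A\subseteq U\subseteq B\}$ has injection
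covering radius at most $\rho$, and
\[
 \Ki(q,n,\rho)\le|E(q,n-2\rho)|\le\bigl(1+O(1/q)\bigr)\Ki(q,n,\rho).
\]
\end{proposition}

\begin{IEEEproof}
Given $W$, let $U=(W\cap B)+A$. The subspace $W\cap B$ has codimension at most
$\rho$ in both $W$ and $U$, so $\di(U,W)\le\rho$. The code has $|E(q,h)|$
words, which proves the first inequality.

By (\ref{eq:gauss}),
$|E(q,h)|=(\gamma_n+O(1/q))q^{\lfloor h^2/4\rfloor}$. If $h$ is even, then
(\ref{eq:ball}) with $a=h/2$ gives $\Ki(q,n,\rho)\ge K_q^2q^{h^2/4}$. If $h$ is
odd, consider the two Grassmannians with $a=(h\pm1)/2$. By (\ref{eq:ball}), the
fractions of them covered by one codeword sum to at most
$K_q^{-2}(1+1/q)q^{-\lfloor h^2/4\rfloor}$. Hence
$\Ki(q,n,\rho)\ge2K_q^2q^{\lfloor h^2/4\rfloor}/(1+1/q)$. The second inequality
follows, since $K_q^{-1}=1+O(1/q)$.
\end{IEEEproof}

Propositions~\ref{prop:Ks} and~\ref{prop:interval} determine both covering
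numbers up to an absolute constant for all parameters. We now keep $q$ fixed
and turn to the leading constant.

\begin{proposition}\label{prop:Ki}
\textit{(Leading constant for covering in the injection metric).}
Fix $q$, and let $\kappa_q$ be as in Proposition~\ref{prop:kappa}. As
$\min\{\rho,h\}\to\infty$,
\[
 \Ki(q,n,\rho)\sim\kappa_q\sum_{a=0}^hq^{a(h-a)}
 \sim\sum_{r=\rho}^{n-\rho}\Kc(q,n,r,\rho).
\]
\end{proposition}

\begin{IEEEproof}
We have $\Kc(q,n,\rho+a,\rho)=N(a,h-a;\rho,\rho)$ and
$a(h-a)=h^2/4-(a-h/2)^2$. Fix $j\ge1$. By Lemma~\ref{lem:basic}(ii), the terms
with $|a-h/2|>j$ contribute $O(q^{h^2/4-j^2})$ to either sum, whereas each sum
is at least a constant, depending only on $q$, times $q^{h^2/4}$.
Proposition~\ref{prop:kappa} applies to each of the remaining terms. Letting
$j\to\infty$ proves the second relation.

A subspace of dimension $\rho$ is within distance $\rho$ of every subspace of
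smaller dimension, and the dual statement holds for dimension $n-\rho$. So the
union of optimal covering CDCs of dimensions $\rho,\dots,n-\rho$ covers
$E(q,n)$. This gives the required upper bound on $\Ki(q,n,\rho)$.

For the lower bound, let $\cC$ be an optimal covering code. By
Proposition~\ref{prop:interval}, $|\cC|=O(q^{h^2/4})$. Let $|a-h/2|\le j$ and
$r=\rho+a$. By (\ref{eq:ball}), the codewords of dimension other than $r$
together cover a fraction $O(q^{j^2+j-h/2})=o(1)$ of $E_r(q,n)$. The codewords
of dimension $r$ cover the rest. By the last assertion of
Proposition~\ref{prop:kappa}, there are at least $(\kappa_q-o(1))q^{a(h-a)}$ of
them. Sum over these values of $a$, and let $j\to\infty$.
\end{IEEEproof}

It was shown in \cite{GY} that a union of optimal covering CDCs has the optimal
rate. Proposition~\ref{prop:Ki} shows that it has the optimal cardinality up to
a factor $1+o(1)$.

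The constant can be read as a covering density. A ball of radius $\rho$ in
$E_r(q,n)$ contains $q^{\rho^2}\gb r\rho\gb{n-r}\rho$ subspaces at distance
exactly $\rho$ from its center. So the asymptotic bound in
Lemma~\ref{lem:basic}(iii) is attained. As
$\min\{\rho,r-\rho,n-r-\rho\}\to\infty$, the ratio of $\Kc(q,n,r,\rho)$ to the
sphere covering bound therefore converges to $\kappa_q/K_q$, and
\[
 1\le\kappa_q/K_q\le1-\ln K_q<2.25 .
\]

\section{Conclusion}\label{sec:conclusion}

We have replaced the four asymptotic rates of \cite{GY} by asymptotic formulas
for the cardinalities themselves, which are listed in Table~\ref{tab:summary}.
When $q$ is fixed and the distance or radius is proportional to $n$, the first
three formulas have exponentially small relative error.

\begin{table}[h]
\centering
\caption{Summary of results ($m=\lfloor n/2\rfloor$, $h=n-2\rho$)}
\label{tab:summary}
\renewcommand{\arraystretch}{1.5}
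\begin{tabular}{|l|c|c|c|}
\hline
 & Main term & Leading constant & Relative error\\
\hline
$\As(q,n,d)$ & $q^{(n-m)(m-\lceil d/2\rceil+1)}$
 & $2$ if $nd$ is odd, else $1$ & $O(q^{-\lceil d/2\rceil})$\\
\hline
$\Ai(q,n,\delta)$ & $q^{(n-m)(m-\delta+1)}$
 & $2$ if $n$ is odd, else $1$ & $O(q^{-\delta})$\\
\hline
$\Ks(q,n,\rho)$ & $q^{(n-m)(m-\rho)}$
 & $2$ if $n$ is odd, else $1$ & $O(q^{-\rho-1}+q^{-(m-\rho)})$\\
\hline
$\Ki(q,n,\rho)$ & $\sum_{a=0}^hq^{a(h-a)}$
 & $\kappa_q\in[K_q,\,K_q(1-\ln K_q)]$ & $o(1)$ as $\min\{\rho,h\}\to\infty$\\
\hline
\end{tabular}
\end{table}

The main remaining question is the value of $\kappa_q$. We have neither proved
nor disproved that $\kappa_q=K_q$, which would mean that the sphere covering
bound is asymptotically tight in the injection metric. For $q=2$ our bounds give
$0.288<\kappa_2<0.648$. By Proposition~\ref{prop:kappa}, it would suffice to
construct codes of density $1+o(1)$ that cover almost all subspaces, along any
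one sequence of growing parameters. In addition, when $q$ is fixed and one of
$d$, $\rho$ or $m-\rho$ stays bounded, our formulas give the corresponding
optimal cardinality only up to a scalar.

\appendix[Proof of the upper bound in Proposition~\ref{prop:kappa}]

We cover most subspaces by a random choice and the rest by a structured family
whose size is proportional to what is left. This two-stage principle is
familiar from coverings of Hamming space \cite{KSV}.

We use Pippenger's theorem in the following form \cite[Section~4.7]{AS}. For
every integer $\ell\ge2$ and all $c\ge1$ and $\epsilon>0$, there are $\eta>0$
and $D_0$ with the following property. Suppose that an $\ell$-uniform
hypergraph has $v\ge D\ge D_0$ vertices, none of them isolated. Suppose also
that all but at most $\eta v$ vertices have degree $(1\pm\eta)D$, that all
degrees are less than $cD$, and that any two vertices lie in fewer than
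$\eta D$ common edges. Then the vertices can be covered by at most
$(1+\epsilon)v/\ell$ edges.

\begin{lemma}\label{lem:random}
Fix $q$, $0<\theta<1$, and integers $1\le r\le x<z<2x$. Keep each $r$-subspace
of $\gf(q)^\nu$ independently with probability $\theta$. Let $\Omega$ be the
set of $x$-subspaces all of whose $r$-subspaces are kept. With probability
$1-o(1)$ as $\nu\to\infty$, there is a family of at most
\[
 (1+o(1))\,\theta^{\gb xr}\gb\nu x\Big/\gb zx
\]
subspaces of dimension $z$ such that every member of $\Omega$ lies in one of
them.
\end{lemma}

\begin{IEEEproof}
The events $X\in\Omega$ and $X'\in\Omega$ are independent when $X\cap X'=0$,
which holds for all but a fraction $o(1)$ of the pairs. By Chebyshev's
inequality, $|\Omega|\sim\theta^{\gb xr}\gb\nu x$ with probability $1-o(1)$.

Form a $\gb zx$-uniform hypergraph on $\Omega$ as follows. Each $z$-subspace
all of whose $r$-subspaces are kept gives an edge, consisting of its
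$x$-subspaces. Conditionally on $X\in\Omega$, the degree of $X$ has mean
\[
 D=\theta^{\gb zr-\gb xr}\gb{\nu-x}{z-x}.
\]
Two $z$-subspaces $Z,Z'\supseteq X$ with $Z\cap Z'=X$ give conditionally
independent events, and all but a fraction $o(1)$ of the pairs are of this
kind. So the conditional variance of the degree is $o(D^2)$. By the
inequalities of Chebyshev and Markov, with probability $1-o(1)$ all but
$o(|\Omega|)$ vertices have degree $(1+o(1))D$.

Every degree is at most $\gb{\nu-x}{z-x}$, which is a fixed multiple of $D$.
Two vertices lie in at most $\gb{\nu-x-1}{z-x-1}=o(D)$ common edges. Also
$D=o(|\Omega|)$, because $z<2x$. Place each of the $o(|\Omega|)$ isolated
vertices in an arbitrary $z$-subspace, and apply Pippenger's theorem to the
others.
\end{IEEEproof}

Fix $q$ and $s\ge1$. We construct an $(a,b;s,s)$-cover for $a\ge4s$ and large
$b$. Let $V$ have dimension $a+b+2s$, and let $B\subseteq V$ have codimension
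$a-2s$, so that $\nu=\dim B=b+4s$. Color each $2s$-subspace of $B$ red,
independently, with probability
\[
 \theta=\frac{-\ln K_q}{\gb{3s}{2s}}<1 .
\]

Apply Lemma~\ref{lem:random} to the red subspaces with $(r,x,z)=(2s,2s,3s)$,
and to the others with $(r,x,z)=(2s,3s,4s)$. For some coloring, this gives two
families of subspaces of $B$:
\begin{itemize}
\item a family $\cZ_1$ of $3s$-subspaces such that every red subspace lies in
one of them;
\item a family $\cZ_2$ of $4s$-subspaces such that every $3s$-subspace of $B$
with no red subspace lies in one of them.
\end{itemize}
Since $(1-\theta)^{\gb{3s}{2s}}\le K_q$, their sizes satisfy, as $b\to\infty$,
\[
 |\cZ_1|\le(1+o(1))(-\ln K_q)\gb{b+4s}{2s}\Big/\gb{3s}{2s}^2,\qquad
 |\cZ_2|\le(1+o(1))K_q\gb{b+4s}{3s}\Big/\gb{4s}{3s}.
\]
By the asymptotic form of (\ref{eq:gauss}), there are numbers
$\epsilon_s\to0$ such that, for all large $b$,
\begin{equation}\label{eq:Z}
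 |\cZ_1|\le(-K_q\ln K_q+\epsilon_s)\,q^{2sb},\qquad
 |\cZ_2|\le(K_q+\epsilon_s)\,q^{3sb}.
\end{equation}

Let $W$ be an $(a+s)$-subspace with $W+B=V$, so that $\dim(W\cap B)=3s$. If
$W\cap B$ contains a red subspace, then $\dim(W\cap Z)\ge2s$ for some
$Z\in\cZ_1$. Otherwise $\dim(W\cap Z)\ge3s$ for some $Z\in\cZ_2$. In both cases
$\dim(W\cap Z)\ge\dim Z-s$, so Lemma~\ref{lem:special}(i) applies. The
subspaces with $W+B\ne V$ are handled by Lemma~\ref{lem:special}(ii). Hence
\[
 N(a,b;s,s)\le|\cZ_1|\,N(a-2s,b;0,s)+|\cZ_2|\,N(a-3s,b;0,s)+O(q^{ab-2s}).
\]
By (\ref{eq:turan}), (\ref{eq:Z}) and Lemma~\ref{lem:basic}(ii),
\[
 \kappa_q\le\bigl(1+O(q^{-s})\bigr)\bigl(K_q(1-\ln K_q)+2\epsilon_s\bigr)
 +O(q^{-2s}).
\]
Letting $s\to\infty$ gives $\kappa_q\le K_q(1-\ln K_q)$. This is less than $1$,
because $x(1-\ln x)<1$ for $0<x<1$. \hfill$\blacksquare$

\end{document}
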